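# An elementary proof that the hyperfinite II₁ factor is not quasidiagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa proved, using Kazhdan's property (T), that there is a separable MF algebra $A$ such that $A\otimes\mathcal R$ contains a proper isometry. We give a short proof from first principles. Property (T) is replaced by Hausdorff's paradox "$2/3\le 1/3$", applied to the three Pauli matrices. The isometry then comes from a single identity between matrix units.

## 1. Introduction

Tensor products of C\*-algebras are spatial, and $\mathcal R$ is the hyperfinite II₁ factor. A unital C\*-algebra is *finite* if every isometry in it is unitary, and *infinite* otherwise. It is *stably finite* if all matrix algebras over it are finite.

A separable C\*-algebra $D$ is *MF* if it embeds, not necessarily unitally, in some $\prod_n M_{d_n}/\bigoplus_n M_{d_n}$. It is *quasidiagonal* if some such embedding lifts to a sequence of completely positive contractions $\theta_n\colon D\to M_{d_n}$. A nonseparable algebra is quasidiagonal if all its separable subalgebras are.

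**Theorem** (Ozawa [10]). *There is a unital separable MF C\*-algebra $A$ such that $A\otimes\mathcal R$ is infinite. Consequently, stable finiteness is not preserved by tensor products, and $\mathcal R$ is not quasidiagonal.*

**Previous work.** The theorem answers a question of Brown [5, §6.6]. To my knowledge Ozawa's proof, which builds on Wassermann [11], is the only one so far. It uses property (T) of $\mathrm{SL}(3,\mathbb Z)$, irreducible representations coming from finite projective planes, and Bertrand's postulate. Moradi [8] uses a related property (T) construction to study quasidiagonal traces.

The later counterexample to Kaplansky's quasitrace conjecture (OpenAI [9]; see Blackadar–Rørdam [3]) gives a simple stably finite algebra whose tensor product with $C_r^*(\mathbb F_2)$ is properly infinite. That algebra has no tracial state, so it is not MF.

**What is new.** We keep Ozawa's plan, which is to shift along a ladder of maximally entangled vectors taken with growing multiplicities. We simplify both steps of that plan.

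1. *The projection onto the ladder (§2).* No property (T), representation theory or number theory is used. We write down four unitaries and prove their spectral gap directly, with no estimates.
2. *The shift (§3).* Ozawa works in $(\prod M_{d_n})\otimes\mathcal R$. He computes the initial and final projections of a shift on a doubly indexed ladder, and then shows by a trace computation that the top rung vanishes in the quotient. We pass to the quotient first and observe that the ladder is still the strong sum of its rungs. There is then no top rung and no final projection to compute. The shift is a sum of two elementary tensors, and the verification is the single identity (6).

Only textbook facts about operator algebras are used. The proof also exhibits six generators for $A$, and six elements of $\mathcal R$ that generate a non-quasidiagonal C\*-algebra.

**Borrowed ideas.** The three-set argument in §2 is Hausdorff's [7]. Similar arguments prove relative property (T) for $\mathbb Z^2\rtimes\mathrm{SL}(2,\mathbb Z)$; see [2, §4.2]. Our four unitaries form a quantum expander. Expanders built from unitaries that permute Pauli-type operators go back to Gross and Eisert [6], and shallow-circuit examples appear in [1]. The unitary $g_2$ is the cluster-state circuit of [4]. No result from these works is needed below.

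## 2. The projection

Let $\mathcal F=\bigoplus_{k\ge1}(\mathbb C^2)^{\otimes k}$. It has an orthonormal basis of nonempty binary words $x=x_1\dots x_k$, with matrix units $e_{x,y}$. Let $N_k=M_2^{\otimes k}$, with unit $1_k$, act on the $k$-th summand. Let $N=\prod_kN_k\subset B(\mathcal F)$. The operator
$$
p_k=2^{-k}\sum_{|x|=|y|=k}e_{x,y}\otimes e_{x,y}\ \in N_k\otimes N_k
$$
is the projection onto the line spanned by $\sum_{|x|=k}x\otimes x$.

**Lemma.** *The strong sum $p=\sum_kp_k$ belongs to the C\*-algebra $N\otimes N$.*

*Proof.* Put
$$
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
Y=\begin{pmatrix}0&-\mathrm i\\ \mathrm i&0\end{pmatrix},\quad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
u=\frac1{\sqrt2}\begin{pmatrix}1&-\mathrm i\\1&\mathrm i\end{pmatrix}.
$$
Then $I,X,Y,Z$ is an orthogonal basis of $M_2$, and conjugation by $u$ sends $X\mapsto Y\mapsto Z\mapsto X$. For a word $x$ of length $k$, let $c(x)=x_1x_2+\dots+x_{k-1}x_k$. Define unitaries $g_1,\dots,g_4\in N$ by
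$$
g_1x=u^{\otimes k}x,\qquad g_2x=(-1)^{c(x)}x,\qquad g_3x=(-1)^{x_1}x,\qquad g_4x=(-1)^{x_k}x.
$$
Let $G_i=g_i\otimes\bar g_i$, where the bar is entrywise conjugation, and let
$$
\Delta=\sum_{i=1}^4(1-G_i)^*(1-G_i)\ \in N\otimes N.
$$

Identify $\mathcal F\otimes\mathcal F$ with the Hilbert–Schmidt operators on $\mathcal F$ via $x\otimes y\mapsto e_{x,y}$. Then $G_i$ acts by $T\mapsto g_iTg_i^*$, and $p$ projects onto the closed span of the $1_k$. Hence $\Delta p=0$. It suffices to show that $\Delta+p$ is invertible, for then
$$
p=\lim_{n\to\infty}\exp(-n\Delta)\quad\text{in norm.}\tag{1}
$$

The $(k,l)$ block of an operator on $\mathcal F$ is a $2^k\times2^l$ matrix. It lies in $M_2^{\otimes m}\otimes V$, where $m=\min(k,l)$ and $V$ consists of columns if $k>l$, rows if $k<l$, and scalars if $k=l$. Expand the first $m$ factors in the basis $I,X,Y,Z$, and sort the terms by the first factor different from $I$. This gives an orthogonal decomposition
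$$
1=E_X+E_Y+E_Z+E_0+p.\tag{2}
$$
For $\sigma\in\{X,Y,Z\}$, the range of $E_\sigma$ is spanned by the blocks $I^{\otimes r}\otimes\sigma\otimes T$, with $r\ge0$ and $T$ arbitrary. The range of $E_0$ is spanned by the blocks $I^{\otimes m}\otimes v$ with $v\in V$ and $k\ne l$. Let $E'\le E_X+E_Y$ be the part with $r=0$. Each unitary does one job.

**(a)** $G_1E_XG_1^*=E_Y$ and $G_1E_YG_1^*=E_Z$, by the choice of $u$.

**(b)** $G_2(E_X+E_Y-E')G_2^*\le E_Z$. Indeed, let $r\ge1$ and $\sigma\in\{X,Y\}$. The $(x,y)$ entry of $I^{\otimes r}\otimes\sigma\otimes T$ vanishes unless $x$ and $y$ agree in the first $r$ places and differ in the next. On such an entry $G_2$ acts by the sign $(-1)^{c(x)+c(y)}$, and
$$
c(x)+c(y)\equiv x_r+c(x_{r+1}\dots x_k)+c(y_{r+1}\dots y_l)\pmod 2.
$$
So the image has the form $I^{\otimes(r-1)}\otimes Z\otimes T'$.

**(c)** $G_3E'=-E'$, because $Z$ anticommutes with $X$ and $Y$.

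**(d)** $G_4E_0G_4^*\le E_Z$. Indeed, when $k\neq l$, exactly one of the two copies of $g_4$ acts on the $m$-th factor. So $I^{\otimes m}\otimes v$ is sent to a block $I^{\otimes(m-1)}\otimes Z\otimes v'$.

Suppose that $\Delta+p$ is not invertible. Then some state $\omega$ on $B(\mathcal F\otimes\mathcal F)$ has $\omega(\Delta)=\omega(p)=0$. Its GNS vector is fixed by each $G_i$, so $\omega(G_i\,\cdot\,)=\omega=\omega(G_i\cdot G_i^*)$.

By (a), the numbers $\omega(E_X),\omega(E_Y),\omega(E_Z)$ have a common value $\mu$. By (c), $\omega(E')=0$. Now (b) gives $2\mu\le\mu$, so $\mu=0$, and (d) gives $\omega(E_0)=0$. By (2), $\omega(1)=0$, a contradiction. ∎

## 3. The isometry

We map $N$ into $\mathcal R$ and into a quotient of a product of matrix algebras. In this section $i,j,s,t$ range over $\{0,1\}$, the words $x,y$ have length $k$, and $xs$ denotes concatenation.

**The map into $\mathcal R$.** Since $\mathcal R\cong\mathcal R\mathbin{\bar\otimes}\mathcal R$, it contains two commuting unital copies $\mathcal R_1,\mathcal R_2$ of itself. Let $\iota_k\colon N_k\to\mathcal R_1$ be the usual unital embeddings, so that $\iota_{k+1}(e_{x0,y0}+e_{x1,y1})=\iota_k(e_{x,y})$.

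In $\mathcal R_2$, choose orthogonal projections $z_1,z_2,\dots$ with $z_k$ of trace $2^{-k}$. Then $\sum_kz_k=1$. Split each $z_k$ into two halves of equal trace, and choose a partial isometry $b_{k,j}\in\mathcal R_2$ from the $j$-th half onto $z_{k+1}$. For fixed $j$ these have orthogonal initial projections and orthogonal final projections, so $b_j=\sum_kb_{k,j}$ converges strongly. We have $z_1b_j=0$ and $\sum_jb_j^*z_{k+1}b_j=z_k$.

Define a unital $*$-homomorphism $\rho\colon N\to\mathcal R$ by $\rho((h_k)_k)=\sum_k\iota_k(h_k)z_k$. Then $\rho(1_k)=z_k$. Since the $b_j$ commute with $\mathcal R_1$,
$$
\sum_{j,s}b_j^*\,\rho(e_{xs,ys})\,b_j=\rho(e_{x,y}).\tag{3}
$$

**The map into matrices.** Let $L_n$ be the finite-dimensional Hilbert space whose orthonormal basis consists of the triples $[x,\alpha,\beta]$ of binary words of a common length between $1$ and $n$. Let $N$ act on $L_n$ through the first word. Define operators $a_{0,n},a_{1,n}$, of norm at most $\sqrt2$, by
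$$
a_{j,n}[x,\alpha,\beta]=[x0,\alpha0,\beta j]+[x1,\alpha1,\beta j]
$$
on triples of length less than $n$, and by $0$ on triples of length $n$.

Passing to $\mathcal Q=\prod_nB(L_n)/\bigoplus_nB(L_n)$, we obtain a unital $*$-homomorphism $\pi\colon N\to\mathcal Q$ and elements $a_0,a_1\in\mathcal Q$. They satisfy
$$
a_i^*\,\pi(e_{xs,yt})\,a_j=\delta_{ij}\delta_{st}\,\pi(e_{x,y}).\tag{4}
$$
Indeed, let $n>k$. Then $e_{xs,yt}\,a_{j,n}$ sends $[y,\alpha,\beta]$ to $[xs,\alpha t,\beta j]$, which $a_{i,n}^*$ sends to $\delta_{ij}\delta_{st}[x,\alpha,\beta]$. Both sides kill the triples whose first word is not $y$.

**The shift.** By the Lemma, we can define the following elements of $\mathcal Q\otimes\mathcal R$:
$$
q=(\pi\otimes\rho)(p),\qquad q_k=(\pi\otimes\rho)(p_k),\qquad w=\sqrt2\,(a_0\otimes b_0+a_1\otimes b_1).
$$
Here $q_1\ne0$, because $\pi$ and $\rho$ are nonzero, hence injective, on $N_1=M_2$.

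Represent $\mathcal Q$ faithfully on a Hilbert space $H$, so that $\mathcal Q\otimes\mathcal R$ acts faithfully on $H\otimes L^2(\mathcal R)$. From $p_k=p(1\otimes1_k)$ we get $q_k=q(1\otimes z_k)$. Since $\sum_kz_k=1$ and $z_1b_j=0$, it follows that
$$
q=\sum_{k\ge1}q_k\ \text{ strongly},\qquad q_1w=0.\tag{5}
$$
No normality of $\pi$ is needed for this. By (4) and then (3),
$$
\begin{aligned}
w^*q_{k+1}w
&=2^{-k}\sum_{x,y,s,t,i,j}a_i^*\pi(e_{xs,yt})a_j\otimes b_i^*\rho(e_{xs,yt})b_j\\
&=2^{-k}\sum_{x,y}\pi(e_{x,y})\otimes\rho(e_{x,y})=q_k.
\end{aligned}\tag{6}
$$
Summing over $k$ and using (5) gives $w^*qw=q$. Therefore
$$
S=qwq+(1-q)
$$
satisfies $S^*S=1$ and $q_1S=0$. So $S$ is an isometry that is not unitary.

Finally, put
$$
A=C^*\big(\pi(g_1),\dots,\pi(g_4),a_0,a_1\big)\subset\mathcal Q,\qquad
D=C^*\big(\rho(\bar g_1),\dots,\rho(\bar g_4),b_0,b_1\big)\subset\mathcal R.
$$
The algebra $A$ is unital, separable and MF. By (1) we have $q\in A\otimes D$, so $S\in A\otimes D\subset A\otimes\mathcal R$. Thus $A\otimes\mathcal R$ is infinite.

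## 4. The two consequences

These deductions are standard, and we include them for completeness.

If $C_n$ are finite unital C\*-algebras, then $\prod C_n/\bigoplus C_n$ is finite. Indeed, if $(v_n)$ represents an isometry, then $v_n^*v_n\to1$. For large $n$, the element $v_n(v_n^*v_n)^{-1/2}$ is an isometry, hence a unitary, and these unitaries represent the same class as $(v_n)$.

In particular every matrix algebra over $\mathcal Q$ is finite, so $A$ is stably finite. So is $\mathcal R$, which has a faithful trace. Hence stable finiteness is not preserved by tensor products.

Suppose now that $D$ is quasidiagonal, with maps $\theta_n\colon D\to M_{d_n}$ as in §1. The completely positive contractions $\mathrm{id}\otimes\theta_n$ induce a map
$$
\Psi\colon A\otimes D\to\prod_nM_{d_n}(A)\Big/\bigoplus_nM_{d_n}(A).
$$
It is multiplicative on elementary tensors, so it is a $*$-homomorphism. Its target is finite, so the isometry $\Psi(S)+1-\Psi(1)$ is unitary. Thus the projection $f=1-SS^*$ satisfies $\Psi(f)=0$. For every state $\varphi$ of $A$ we then have
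$$
\big\|\theta_n\big((\varphi\otimes\mathrm{id})(f)\big)\big\|\le\|(\mathrm{id}\otimes\theta_n)(f)\|\longrightarrow0.
$$
Since $(\theta_n)$ induces an embedding, $(\varphi\otimes\mathrm{id})(f)=0$. Slice maps separate the points of a spatial tensor product, so $f=0$. This contradicts §3. Hence $D$ is not quasidiagonal, and neither is $\mathcal R$. The Theorem is proved. ∎
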